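\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notrems}[theorem]{Notation and Remarks}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The vertex term in the heat trace of a polyhedron]{The vertex term in the heat trace of a polyhedron has no closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A corner of angle $\alpha$ contributes $(\pi^2-\alpha^2)/(24\pi\alpha)$ to the constant term in the Dirichlet heat trace of a polygon. We show that this formula has no counterpart for polyhedra. We express the contribution $c(\alpha,\beta,\gamma)$ of a trihedral vertex with dihedral angles $\alpha,\beta,\gamma$ through maxima of a Brownian bridge, prove that it is real analytic, and compute its differential at every vertex of a right prism. We deduce that $c$ is not differentially algebraic, even over the field of all meromorphic functions on $(\C^*)^3$, and that the constant heat coefficient of a tetrahedron is not a differentially algebraic function of the edge lengths on any open set.
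\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
\noindent
The short-time behaviour of the Dirichlet heat trace of a plane polygon has been understood since the 1960s; see Kac~\cite{Ka66}, the account of Ray's work in~\cite{MS67}, and the complete proof by van den Berg and Srisatkunarajah~\cite{BS88}. The area and perimeter terms are followed only by a constant, to which a corner of angle~$\alpha$ contributes
\begin{equation}
\label{eq:kac}
\frac{\pi^2-\alpha^2}{24\pi\alpha}.
\end{equation}
For the Dirichlet Laplacian $\Delta_P\ge0$ of a convex polyhedron $P\subset\R^3$, the corresponding expansion is
\begin{equation}
\label{eq:heat}
\operatorname{tr}e^{-t\Delta_P}\sim a_0(P)t^{-3/2}+a_1(P)t^{-1}+a_2(P)t^{-1/2}+a_3(P)\qquad(t\searrow0).
\end{equation}
Its first three coefficients go back to Fedosov~\cite{Fe64}. If the edge~$e$ has length $|e|$ and dihedral angle~$\alpha_e$, then
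\begin{equation}
\label{eq:first}
a_0=\frac{|P|}{(4\pi)^{3/2}},\qquad a_1=-\frac{|\partial P|}{16\pi},\qquad
a_2=\frac1{\sqrt{4\pi}}\sum_e|e|\,\frac{\pi^2-\alpha_e^2}{24\pi\alpha_e}.
\end{equation}

The last coefficient $a_3(P)$, which is also the value at zero of the spectral zeta function, is a sum of contributions of the vertices. Cheeger's theory~\cite{Ch83} describes each of them as a spectral invariant of the spherical polygon cut out by the vertex. Since the spectrum of a general spherical triangle is unknown, this does not give a formula like~\eqref{eq:kac}. The problem of finding the missing corner terms has remained open; it is raised, for instance, in the last section of Dowker's paper~\cite{Do93}.

Write $c(\alpha,\beta,\gamma)$ for the contribution of a vertex at which three facets meet with dihedral angles $\alpha,\beta,\gamma$. To our knowledge, the only values known so far are those for right prisms,
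\begin{equation}
\label{eq:prism}
c\left(\alpha,\tfrac\pi2,\tfrac\pi2\right)=-\frac1{96}\left(\frac\pi\alpha-\frac\alpha\pi\right),
\end{equation}
and the values $-\frac1{16}$, $-\frac{15}{128}$, $-\frac{15}{64}$ for the chambers of the tetrahedral, octahedral and icosahedral reflection groups. See Dowker and Apps~\cite{DA95}, and also~\cite{HL14}.

We solve the problem in the negative. We show that $c$ is real analytic and that
\begin{equation}
\label{eq:main}
\frac{\partial c}{\partial\beta}\left(\alpha,\tfrac\pi2,\tfrac\pi2\right)=\frac{J(\alpha)}{8\pi}+\frac7{192\pi}\cot\frac\alpha2\qquad(0<\alpha<\pi),
\end{equation}
where
\begin{equation}
\label{eq:J}
J(\alpha):=\int_0^\infty\nu^2\bigl(\tanh(\pi\nu)\coth(\alpha\nu)-1\bigr)\,d\nu.
\end{equation}
We then prove that $J$ satisfies no algebraic differential equation with coefficients meromorphic on $\C^*=\C\setminus\{0\}$. Consequently, $c$ is not differentially algebraic over the field of meromorphic functions on $(\C^*)^3$.

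Concretely, one may start from any such meromorphic functions, for example $\Gamma(\pi/\alpha)$ or $\zeta(\alpha/\beta)$. One may then apply finitely many algebraic operations, differentiations, quadratures, and substitutions into elementary functions or other solutions of algebraic differential equations. The result never agrees with $c$ on an open set.

The obstruction does not depend on how $a_3$ is distributed among the vertices. We prove that $a_3$ itself fails to be differentially algebraic near every simple polyhedron, and in particular as a function of the edge lengths of a tetrahedron. It follows that for convex polytopes in any dimension $n\ge3$, none of the coefficients $a_3,\dots,a_n$ has a differentially algebraic formula. These results do not exclude infinite series or definite integrals such as~\eqref{eq:J}, and we treat only the Dirichlet condition.

Several ingredients come from earlier work. Goldman~\cite{Go96} related the spectra of random convex polygons to the support function of the planar Brownian bridge, and computed its two-point correlation from the heat kernel of a wedge. Rogers and Shepp~\cite{RS06} treated the analogous correlation for Brownian motion. We need a third moment, which we obtain from the form of the Green function used by Ray. Looi and Sher~\cite{LS25} computed a first variation of a different kind, at a planar corner with bent sides. The closest earlier negative result is due to Schueth~\cite{Sc25}. She proved that a heat coefficient of a curved cone point of a surface is not rational in the cone angle, by showing that its expansion for large angles diverges. We also use the limit of large angles, but we work with the exponentially small terms. That such terms restrict the differential equations a function can satisfy is familiar from \'Ecalle's theory~\cite{Ec81}; our argument is elementary.

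Section~\ref{sec:prelim} contains the probabilistic description of~$c$, its analyticity, and the notion of differential algebraicity. Formula~\eqref{eq:main} is derived in Section~\ref{sec:formula} (Theorem~\ref{thm:formula}). The nonexistence of closed forms is proved in Section~\ref{sec:trans} (Theorem~\ref{thm:trans} and Corollary~\ref{cor:higher}).

\section{Preliminaries}
\label{sec:prelim}

\begin{notrems}
\label{not:poly}
(i) By a \emph{simple polyhedron} we mean a nonempty bounded set
$$P=P(u,h)=\{x\in\R^3:\ip{u_i}x<h_i\text{ for }i=1,\dots,m\}$$
with exactly $m$ facets, exactly three of which meet at each vertex. Small changes of $u$ and $h$ preserve these properties and the incidences between facets and vertices. We write $u(v)$ for the triple of normals at the vertex~$v$.

(ii) A basis $(u_1,u_2,u_3)$ of unit normals has dihedral angles $\alpha,\beta,\gamma\in(0,\pi)$ given by
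$$\cos\alpha=-\ip{u_1}{u_2},\qquad\cos\beta=-\ip{u_1}{u_3},\qquad\cos\gamma=-\ip{u_2}{u_3}.$$
The set $\mathcal T$ of all such triples of angles is open. It is connected, since the positive definite matrices with unit diagonal form a convex set.

(iii) For any basis $u=(u_1,u_2,u_3)$ of $\R^3$ and $\sigma\in S_3$, let $(f_1^\sigma,f_2^\sigma,f_3^\sigma)$ be the Gram--Schmidt orthonormalization of $(u_{\sigma(1)},u_{\sigma(2)},u_{\sigma(3)})$. Define a cubic form by
$$Q_u(x):=\frac16\sum_{\sigma\in S_3}\ip x{f_1^\sigma}\ip x{f_2^\sigma}\ip x{f_3^\sigma}.$$
Every simple polyhedron satisfies
\begin{equation}
\label{eq:vol}
|P|=\sum_vQ_{u(v)}(v).
\end{equation}
Indeed, the volume of a $d$-dimensional polytope is $1/d$ times the sum of the volumes of its facets, each multiplied by its support number. Apply this to $P$, then to its facets, then to their edges. For a flag ending in the vertex~$v$, the three successive outer unit normals are $f_1^\sigma,f_2^\sigma,f_3^\sigma$ for an ordering $\sigma$ of $u(v)$, and the support numbers are their inner products with~$v$.
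\end{notrems}

\begin{notrems}
\label{not:bridge}
(i) Let $(B_s)_{0\le s\le1}$ be a Brownian bridge in $\R^d$ from $0$ to~$0$, with independent coordinates of covariance $2(\min(s,s')-ss')$. The Dirichlet heat kernel of an open set $\Omega\subset\R^d$ satisfies the Feynman--Kac formula
\begin{equation}
\label{eq:FK}
p_\Omega(t,x,x)=(4\pi t)^{-d/2}\,\PP\bigl(x+\sqrt t\,B_s\in\Omega\text{ for all }s\bigr).
\end{equation}

(ii) Put $H(a):=\max_s\ip a{B_s}$. For a unit vector~$a$, the reflection principle gives $\PP(H(a)>r)=e^{-r^2}$, and so
\begin{equation}
\label{eq:moments}
\E H(a)=\tfrac12\sqrt\pi,\qquad \E H(a)^2=1,\qquad \E H(a)^3=\tfrac34\sqrt\pi.
\end{equation}

(iii) We extend $B$ with period~$1$ and use two further standard facts. For each~$s$, the process $B_{s+\,\cdot}-B_s$ has the same law as~$B$. For $a\ne0$, the maximum $H(a)$ is almost surely attained at a single time in $[0,1]$, and this time is uniformly distributed.

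(iv) For a basis $u$ of $\R^3$, let $X_u$ be the random vector with $\ip{u_i}{X_u}=H(u_i)$ for $i=1,2,3$. We set
\begin{equation}
\label{eq:c}
c(u):=-(4\pi)^{-3/2}\,\E\,Q_u(X_u).
\end{equation}
This number is unchanged by orthogonal maps, by permutations of the $u_i$, and by positive rescalings of the~$u_i$. It is therefore a symmetric function $c(\alpha,\beta,\gamma)$ on~$\mathcal T$.
\end{notrems}

\begin{proposition}
\label{prop:a3}
For a simple polyhedron~$P$, the expansion~\eqref{eq:heat} holds with an exponentially small remainder, and
$$a_3(P)=\sum_vc(u(v)).$$
\end{proposition}

\begin{proof}
By~\eqref{eq:FK} and Fubini's theorem,
$$\operatorname{tr}e^{-t\Delta_P}=(4\pi t)^{-3/2}\,\E\,|P(u,h^t)|,\qquad h^t_i:=h_i-\sqrt t\,H(u_i).$$
There is a $\delta>0$ such that, whenever $\sqrt t\,H(u_i)<\delta$ for all~$i$, the polyhedron $P(u,h^t)$ is simple with vertices $v-\sqrt t\,X_{u(v)}$. By~\eqref{eq:vol}, we then have
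$$|P(u,h^t)|=\sum_vQ_{u(v)}\bigl(v-\sqrt t\,X_{u(v)}\bigr).$$
The complementary event has probability $O(e^{-\delta'/t})$ for some $\delta'>0$, and both sides are bounded in $L^2$ for $t\le1$. Hence their expectations differ by $O(e^{-\delta'/(2t)})$. The expectation of the right side is a cubic polynomial in $\sqrt t$, and its coefficient of $t^{3/2}$ is $-\sum_v\E\,Q_{u(v)}(X_{u(v)})$.
\end{proof}

\begin{proposition}
\label{prop:analytic}
The function $c$ is real analytic on~$\mathcal T$.
\end{proposition}

\begin{proof}
Take unit normals with Gram matrix~$\rho$. By~\eqref{eq:c}, $c$ is a linear combination of the moments $\E\prod_iH(u_i)^{k_i}$ with $k_1+k_2+k_3=3$, and the coefficients are analytic in~$\rho$. We show that each moment is analytic near a given~$\rho^0$.

Choose $\delta>0$ such that $\rho^0-2\delta I$ is positive definite. For $i\neq j$ put $r_{ij}:=(\rho_{ij}-\rho^0_{ij})/\delta$, and assume $|r_{ij}|<1$. The three processes $\ip{u_i}B$ have the same joint law as
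$$b_i:=W_i+\sqrt\delta\,\sum_{j\ne i}Z_{ij}\qquad(i=1,2,3).$$
Here $W=(\rho^0-2\delta I)^{1/2}B$, each $(Z_{ij},Z_{ji})$ is a pair of real bridges with correlation $r_{ij}$, and $W$ and the three pairs are independent.

Represent a real bridge by a sequence of independent standard Gaussian variables. Let $(\chi_a)$ be the orthonormal basis of products of Hermite polynomials in these variables, and let $|a|$ be the degree of~$\chi_a$. Then
$$\E\,\chi_a(Z_{ij})\chi_b(Z_{ji})=\delta_{ab}\,r_{ij}^{|a|}.$$
Fix~$W$. Then $F_i:=(\max b_i)^{k_i}$ is a function of the two independent bridges $Z_{ij}$, $j\ne i$, and it lies in every $L^p$ with $p<\infty$. If $\hat F_i$ is its matrix of Hermite coefficients, then
\begin{equation}
\label{eq:hermite}
\E[F_1F_2F_3\mid W]=\sum_{a,b,d}r_{12}^{|a|}\,r_{13}^{|b|}\,r_{23}^{|d|}\;\hat F_1(a,b)\,\hat F_2(a,d)\,\hat F_3(b,d).
\end{equation}
To justify this, note that the Cauchy--Schwarz inequality gives
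$$\sum_{a,b,d}\bigl|\hat F_1(a,b)\hat F_2(a,d)\hat F_3(b,d)\bigr|\le\|F_1\|_2\|F_2\|_2\|F_3\|_2.$$
Thus both sides of~\eqref{eq:hermite} are continuous trilinear forms on $L^3$. They agree on polynomials, which are dense.

The product $\|F_1\|_2\|F_2\|_2\|F_3\|_2$ is integrable with respect to~$W$. Taking expectations in~\eqref{eq:hermite} therefore gives a power series in $(r_{12},r_{13},r_{23})$ which converges absolutely on the unit polydisc.
\end{proof}

\begin{definition}
\label{def:DA}
Let $\mathcal M$ be the field of meromorphic functions on $(\C^*)^3$. An analytic function of several variables on a connected open set is \emph{differentially algebraic} if it and all its partial derivatives generate a field of finite transcendence degree over~$\C$. For a function on an open subset of~$\mathcal T$, we define \emph{differentially algebraic over~$\mathcal M$} in the same way, with $\mathcal M$ in place of~$\C$.
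\end{definition}

\begin{remark}
\label{rem:DA}
(i) In one variable, the condition says that $F(f,f',\dots,f^{(r)})=0$ for some nonzero polynomial~$F$. By an \emph{equation} for $f$ over a given field of functions we always mean such a relation, with $F\ne0$ having coefficients in that field.

(ii) Transcendence degree is additive in towers of fields. Hence both classes in Definition~\ref{def:DA} are closed under algebraic operations, differentiation, and taking primitives of closed $1$-forms.

(iii) Both classes are also closed under substitution into a differentially algebraic function~$g$. This follows from the chain rule, because the functions $(\partial^Ig)\circ f$ satisfy every polynomial relation satisfied by the~$\partial^Ig$.
\end{remark}

\section{An explicit formula for the differential of $c$}
\label{sec:formula}

\noindent
We now tilt the top facet of a right prism and compute the first variation of~\eqref{eq:c}.

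\begin{notrems}
\label{not:wedge}
Fix $0<\alpha<\pi$, and write $S:=\sin\frac\alpha2$ and $C:=\cos\frac\alpha2$. Let $(u_1,w,z)$ be an orthonormal basis of $\R^3$, and put
$$u_2:=-\cos\alpha\;u_1+\sin\alpha\;w,\qquad n:=Su_1+Cw.$$
Then $\ip n{u_1}=\ip n{u_2}=S$. We write $H_i:=H(u_i)$ and
$$\xi:=H_1,\qquad\eta:=\frac{H_2+\cos\alpha\,H_1}{\sin\alpha}.$$
These variables are independent of the process $\ip zB$. Note that~\eqref{eq:J} can be rewritten as
$$J(\alpha)=\int_0^\infty\frac{\nu^2\sinh((\pi-\alpha)\nu)}{\sinh(\alpha\nu)\cosh(\pi\nu)}\,d\nu.$$
\end{notrems}

The first formula below is the two-point correlation studied in~\cite{Go96}. We include it in order to compare~\eqref{eq:c} with~\eqref{eq:prism}.

\begin{lemma}
\label{lem:mu}
We have
\begin{align*}
\E[H_1H_2]&=\frac{\pi^2-\alpha^2}{6\alpha}\sin\alpha-\cos\alpha,\\
\mu:=\E[H_1^2H_2]=\E[H_1H_2^2]&=\sqrt\pi\left(4S^2\sin\alpha\;J(\alpha)+\frac{1-2\cos\alpha}4\right).
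\end{align*}
\end{lemma}

\begin{proof}
Let $W_\alpha=\{re^{i\theta}:r>0,\ 0<\theta<\alpha\}$. The Kontorovich--Lebedev representation of its Green function (see \cite{MS67}, p.~44, and~\cite{BS88}) gives, for $x=re^{i\theta}\in W_\alpha$ and $0<\alpha\le\pi$,
\begin{multline*}
\int_0^\infty e^{-t}\Bigl(p_{W_\alpha}(t,x,x)-\frac1{4\pi t}\Bigr)dt\\
=\frac1{\pi^2}\int_0^\infty K_{i\nu}(r)^2\,\frac{\sinh((\pi-\alpha)\nu)-\sinh(\pi\nu)\cosh((\alpha-2\theta)\nu)}{\sinh(\alpha\nu)}\,d\nu.
\end{multline*}
Here $K_{i\nu}$ is the modified Bessel function, which is real for $r>0$.

We subtract the corresponding formulas for the two half planes whose intersection is~$W_\alpha$. For these, the last fraction equals $-\cosh((\pi-2\theta)\nu)$ and $-\cosh((\pi-2\alpha+2\theta)\nu)$. Let $y_1=r\sin\theta$ and $y_2=r\sin(\alpha-\theta)$ be the distances from $x$ to their boundaries, and let $\varphi=\theta-\frac\alpha2$. By~\eqref{eq:FK} and inclusion--exclusion,
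\begin{equation}
\label{eq:KL}
\int_0^\infty\frac{e^{-t}}{4\pi t}\,\PP\bigl(\sqrt t\,H_1\ge y_1,\ \sqrt t\,H_2\ge y_2\bigr)\,dt=\frac1{\pi^2}\int_0^\infty K_{i\nu}(r)^2\,\Phi\,d\nu,
\end{equation}
where
$$\Phi=\frac{\sinh((\pi-\alpha)\nu)-\sinh((\pi-2\alpha)\nu)\cosh(2\varphi\nu)}{\sinh(\alpha\nu)}.$$

We integrate~\eqref{eq:KL} over $W_\alpha$, first against $1$ and then against $y_1+y_2=2Sr\cos\varphi$. Since $dy_1\,dy_2=\sin\alpha\,dx$, the left side gives
\begin{equation}
\label{eq:left}
\frac{\E[H_1H_2]}{4\pi\sin\alpha}\qquad\text{and}\qquad\frac{\Gamma(\frac32)\,\mu}{4\pi\sin\alpha}=\frac\mu{8\sqrt\pi\sin\alpha},
\end{equation}
respectively. On the right side, the radial integrals are (\cite{GR07}, 6.576.4)
$$\int_0^\infty rK_{i\nu}(r)^2dr=\frac{\pi\nu}{2\sinh(\pi\nu)},\qquad
\int_0^\infty r^2K_{i\nu}(r)^2dr=\frac{\pi^2(1+4\nu^2)}{32\cosh(\pi\nu)}.$$
Fubini's theorem applies because $\Phi=O(e^{|\pi-2\alpha|\nu})$ uniformly for $|\varphi|\le\frac\alpha2$, and $|\pi-2\alpha|<\pi$. With $b:=\pi-2\alpha$, the angular integrals are
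\begin{align*}
\int_{-\alpha/2}^{\alpha/2}\Phi\,d\varphi&=\alpha\,\frac{\sinh((\pi-\alpha)\nu)}{\sinh(\alpha\nu)}-\frac{\sinh(b\nu)}\nu,\\
(1+4\nu^2)\int_{-\alpha/2}^{\alpha/2}\Phi\cos\varphi\,d\varphi&=8S\nu^2\,\frac{\sinh((\pi-\alpha)\nu)}{\sinh(\alpha\nu)}+2S\cosh(b\nu)-4C\nu\sinh(b\nu).
\end{align*}
For the integration in $\nu$ we use $\int_0^\infty\nu(\coth(\alpha\nu)-1)\,d\nu=\pi^2/(12\alpha^2)$, the formulas
$$\int_0^\infty\frac{\sinh(b\nu)}{\sinh(\pi\nu)}\,d\nu=\frac12\tan\frac b2,\qquad
\int_0^\infty\frac{\cosh(b\nu)}{\cosh(\pi\nu)}\,d\nu=\frac1{2\cos\frac b2},$$
and the $b$-derivative of the last one. The two numbers in~\eqref{eq:left} are thus equal to
$$\frac1{2\pi}\left(\frac{\pi^2-\alpha^2}{12\alpha}-\frac{\cot\alpha}2\right)\qquad\text{and}\qquad
\frac S{16}\left(8SJ(\alpha)+\frac S{\sin\alpha}-\frac{C\cos\alpha}{\sin^2\alpha}\right),$$
which proves the lemma.
\end{proof}

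\begin{lemma}
\label{lem:centroid}
For $a\in\R^3$ put $\bar B_a:=\int_0^1\ip a{B_s}\,ds$. Then
$$\E[\xi\eta\bar B_n]=\tfrac16\sqrt\pi\,C.$$
\end{lemma}

\begin{proof}
Replacing $B$ by $B_{s+\,\cdot}-B_s$ subtracts $\ip a{B_s}$ from both $H(a)$ and $\bar B_a$. It therefore leaves $F:=(\xi-\bar B_{u_1})(\eta-\bar B_w)$ unchanged. By~\ref{not:bridge}(iii),
$$\E[F\bar B_n]=\E\bigl[F(\bar B_n-\ip n{B_s})\bigr],$$
and integration over $s\in[0,1]$ shows that this number is zero. Third moments of centered Gaussian variables vanish, so
\begin{equation}
\label{eq:reroot}
\E[\xi\eta\bar B_n]=\E[\xi\bar B_w\bar B_n]+\E[\eta\bar B_{u_1}\bar B_n].
\end{equation}
For a unit vector~$e$, the variable $\bar B_e$ has variance~$\frac16$, and $H(e)$ is independent of the components of $B$ orthogonal to~$e$. Hence there is an absolute constant $\lambda$ with
$$\E[H(e)\bar B_a\bar B_n]=\tfrac1{12}\sqrt\pi\,\ip an+\lambda\ip ae\ip ne.$$
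The first summand in~\eqref{eq:reroot} is therefore $\frac1{12}\sqrt\pi\,C$. In the second, the terms containing $\lambda$ cancel, and what remains is $\frac1{12}\sqrt\pi\,S(1+\cos\alpha)/\sin\alpha=\frac1{12}\sqrt\pi\,C$.
\end{proof}

\begin{theorem}
\label{thm:formula}
For $0<\alpha<\pi$, the function $c$ satisfies~\eqref{eq:prism}, and
$$\frac{\partial c}{\partial\beta}\left(\alpha,\tfrac\pi2,\tfrac\pi2\right)=\frac{\partial c}{\partial\gamma}\left(\alpha,\tfrac\pi2,\tfrac\pi2\right)=\frac{J(\alpha)}{8\pi}+\frac7{192\pi}\cot\frac\alpha2.$$
\end{theorem}

\begin{proof}
The two derivatives agree by symmetry. Let $u_3:=z+\eps n$ and $H_3:=H(u_3)$. The dihedral angles of $u=(u_1,u_2,u_3)$ are $\alpha$ and $\beta=\gamma=\frac\pi2+\eps S+O(\eps^2)$, and
$$X_u=\xi u_1+\eta w+\bigl(H_3-\eps(S\xi+C\eta)\bigr)z.$$
The reflection which exchanges $u_1$ and $u_2$ fixes~$u_3$. In $\E\,Q_u(X_u)$ it therefore suffices to count twice the three orderings in which $u_1$ precedes~$u_2$. Up to $O(\eps^2)$, their Gram--Schmidt bases and the corresponding products are:
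\begin{align*}
(1,2,3)&:\ (u_1,\ w,\ z), &&\xi\,\eta\,(H_3-\eps S\xi-\eps C\eta),\\
(1,3,2)&:\ (u_1,\ z+\eps Cw,\ w-\eps Cz), &&\xi\,(H_3-\eps S\xi)(\eta-\eps CH_3),\\
(3,1,2)&:\ (z+\eps n,\ u_1-\eps Sz,\ w-\eps Cz), &&H_3(\xi-\eps SH_3)(\eta-\eps CH_3).
\end{align*}
The errors in the products are $O(\eps^2\max_s|B_s|^3)$. Adding, we get
\begin{equation}
\label{eq:expand}
3\,\E\,Q_u(X_u)=3\,\E[\xi\eta H_3]-\eps\,\E\bigl[2S\xi^2\eta+C\xi\eta^2+H_3^2(2C\xi+S\eta)\bigr]+O(\eps^2).
\end{equation}

At $\eps=0$, the variable $H_3$ is independent of $(\xi,\eta)$. Lemma~\ref{lem:mu} gives $\E[\xi\eta]=(\pi^2-\alpha^2)/(6\alpha)$, and~\eqref{eq:prism} follows from \eqref{eq:moments} and~\eqref{eq:c}.

We now differentiate~\eqref{eq:expand} at $\eps=0$. The variable $H_3$ is Lipschitz in $\eps$ with constant $\max_s|B_s|$. Its derivative at~$0$ is almost surely $\ip n{B_\tau}$, where $\tau$ is the unique time at which $\ip zB$ is maximal. This time is uniformly distributed and independent of the components of $B$ orthogonal to~$z$. By dominated convergence and Lemma~\ref{lem:centroid},
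$$\frac d{d\eps}\Big|_{\eps=0}3\,\E[\xi\eta H_3]=3\,\E[\xi\eta\bar B_n]=\tfrac12\sqrt\pi\,C.$$
Since $\E\xi=\frac12\sqrt\pi$ and $\E\eta=\frac12\sqrt\pi\,C/S$, at $\eps=0$ we have
$$\E\bigl[H_3^2(2C\xi+S\eta)\bigr]=\tfrac32\sqrt\pi\,C.$$
Finally, with $m_3:=\frac34\sqrt\pi$,
$$\E[\xi^2\eta]=\frac{\mu+m_3\cos\alpha}{\sin\alpha},\qquad
\E[\xi\eta^2]=\frac{(1+2\cos\alpha)\mu+m_3\cos^2\alpha}{\sin^2\alpha}.$$
Using $\sin\alpha=2SC$, $4S^2=2-2\cos\alpha$, and Lemma~\ref{lem:mu}, we obtain
$$\E[2S\xi^2\eta+C\xi\eta^2]=\frac{3\mu+m_3(2\cos\alpha-\cos^2\alpha)}{4S^2C}=\sqrt\pi\left(6SJ(\alpha)+\tfrac34C\right).$$
Altogether, the derivative of $3\,\E\,Q_u(X_u)$ is $-\sqrt\pi\,(6SJ(\alpha)+\frac74C)$. By~\eqref{eq:c},
$$2S\,\frac{\partial c}{\partial\beta}\left(\alpha,\tfrac\pi2,\tfrac\pi2\right)=\frac1{8\pi}\left(2SJ(\alpha)+\tfrac7{12}C\right),$$
as claimed.
\end{proof}

\begin{remark}
At the vertex of a cube, the three partial derivatives of $c$ must coincide, which gives a check on the constants. Differentiating~\eqref{eq:prism} at $\alpha=\frac\pi2$ gives $\frac5{96\pi}$. Since $J(\frac\pi2)=\int_0^\infty\nu^2/\cosh(\pi\nu)\,d\nu=\frac18$, formula~\eqref{eq:main} gives $\frac1{64\pi}+\frac7{192\pi}=\frac5{96\pi}$ as well.
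\end{remark}

\section{Transcendental dependence of the constant term on the angles}
\label{sec:trans}

\noindent
Our main result is the following.

\begin{theorem}
\label{thm:trans}
\begin{itemize}
\item[(i)] The function $c$ is not differentially algebraic over $\mathcal M$ on any nonempty connected open subset of~$\mathcal T$.
\item[(ii)] If $P(u^0,h)$ is a simple polyhedron, then $u\mapsto a_3(P(u,h))$ is not differentially algebraic on any neighborhood of~$u^0$.
\item[(iii)] The coefficient $a_3$ of a tetrahedron is not a differentially algebraic function of the six edge lengths on any nonempty open set.
\end{itemize}
\end{theorem}

The proof rests on the behaviour of $J$ for complex angles, which we study first.

\begin{lemma}
\label{lem:cont}
The function $J$ extends holomorphically to $\C\setminus(-\infty,0]$, and it is bounded on $\{|\alpha|\ge1,\ |\arg\alpha|\le\frac34\pi\}$. For $\operatorname{Im}\alpha>0$,
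\begin{align}
J(\alpha)-J(-\alpha)&=L(e^{i\alpha}), & L(q)&:=i\sum_{m\ge1\text{ odd}}\frac{m^2q^m}{1-q^m},\label{eq:minus}\\
J(\alpha)+J(-\alpha)&=\frac{4\pi^3i}{\alpha^3}\,\Lambda\Bigl(-\frac\pi\alpha\Bigr), & \Lambda(\tau)&:=\sum_{k\ge1}\frac{k^2e^{2\pi ik\tau}}{1+e^{2\pi ik\tau}}.\label{eq:plus}
\end{align}
\end{lemma}

\begin{proof}
Let $\int_{(\omega)}$ denote the integral along the ray $e^{i\omega}[0,\infty)$. If $|\omega|<\frac\pi2$ and $|\omega+\arg\alpha|<\frac\pi2$, the integrand of~\eqref{eq:J} decays exponentially along this ray. By Cauchy's theorem, the integral is the same for all such~$\omega$. This defines the extension, and $\omega=-\frac12\arg\alpha$ is always admissible.

Splitting the integrand in two ways gives
\begin{align}
J(\alpha)&=\kappa+\int_{(\omega)}\nu^2\tanh(\pi\nu)\,(\coth(\alpha\nu)-1)\,d\nu\label{eq:split1}\\
&=\frac{\zeta(3)}{2\alpha^3}+\int_{(\omega)}\nu^2(\tanh(\pi\nu)-1)\coth(\alpha\nu)\,d\nu,\label{eq:split2}
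\end{align}
where $\kappa=\int_0^\infty\nu^2(\tanh(\pi\nu)-1)\,d\nu$. For $|\arg\alpha|\le\frac34\pi$, the integral in~\eqref{eq:split1} is $O(|\alpha|^{-3})$. This proves boundedness.

Now let $\phi=\arg\alpha\in(0,\pi)$. We use $\omega=-\frac\phi2$ for $J(\alpha)$ and $\omega=\frac{\pi-\phi}2$ for $J(-\alpha)$. In~\eqref{eq:split1} for $J(-\alpha)$, substitute $\nu\mapsto-\nu$. Then
$$J(\alpha)-J(-\alpha)=\Bigl(\int_{(-\phi/2)}-\int_{(-(\pi+\phi)/2)}\Bigr)\nu^2\tanh(\pi\nu)\,(\coth(\alpha\nu)-1)\,d\nu.$$
In the sector between these rays, $\coth(\alpha\nu)-1$ decays exponentially, and $\tanh(\pi\nu)$ is uniformly bounded on the arcs $|\nu|\in\mathbb N$. The poles in the sector are $\nu=-im/2$ with $m\ge1$ odd. Their residues are $-\frac{m^2}{2\pi}\,\frac{q^m}{1-q^m}$, where $q=e^{i\alpha}$. The boundary is traversed clockwise, so~\eqref{eq:minus} follows.

Similarly, \eqref{eq:split2} gives
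$$J(\alpha)+J(-\alpha)=\Bigl(\int_{(-\phi/2)}-\int_{((\pi-\phi)/2)}\Bigr)\nu^2(\tanh(\pi\nu)-1)\coth(\alpha\nu)\,d\nu.$$
This time $\tanh(\pi\nu)-1$ decays in the sector, we use the arcs $|\alpha\nu|\in\pi(\mathbb N+\frac12)$, and the orientation is counterclockwise. The poles are $\nu=i\pi k/\alpha$ with $k\ge1$. Their residues are $2\pi^2\alpha^{-3}$ times the summands of $\Lambda(-\pi/\alpha)$. This proves~\eqref{eq:plus}.
\end{proof}

\begin{notrems}
\label{not:jets}
(i) We write $J_\pm(\alpha):=J(\pm\alpha)$. Let $\mathcal K$ be the field of germs of meromorphic functions at $\alpha=\infty$. For $F\in\mathcal K[y_0,\dots,y_r]$ we put $F[f]:=F(f,f',\dots,f^{(r)})$. Equations over $\mathcal K$ are required to hold for all large $\alpha$ in the upper half plane.

(ii) Let $G(q)=\sum_{N\ge1}g_Nq^N$ have positive radius of convergence, and put $v_N:=(1,iN,\dots,(iN)^r)\in\C^{r+1}$. The derivatives of $G(e^{i\alpha})$ of orders $0,\dots,r$ form the vector $\sum_Ng_Ne^{iN\alpha}v_N$. We define polynomials $F_N\in\mathcal K[y_0,\dots,y_r]$ by expanding in powers of~$q$:
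\begin{equation}
\label{eq:FN}
F\Bigl(y+\sum_{N\ge1}g_Nq^Nv_N\Bigr)=\sum_{N\ge0}F_N(y)\,q^N.
\end{equation}
Then $F_0=F$. For $N\ge1$, the polynomial $F_N$ is zero or has smaller total degree than~$F$.
\end{notrems}

\begin{lemma}
\label{lem:sep}
Let $f=J_+$ or $f=J_-$. If $F[f+G(e^{i\alpha})]=0$ for all large $\alpha$ on the positive imaginary axis, then $F_N[f]=0$ for every $N\ge0$.
\end{lemma}

\begin{proof}
Let $f=J_+$ and $\Omega:=\{\operatorname{Re}\alpha\ge0,\ |\alpha|\ge R\}$ with $R$ large. For $J_-$, use the mirror image of~$\Omega$ instead.

By Lemma~\ref{lem:cont} and Cauchy's estimates, $f,\dots,f^{(r)}$ are bounded on~$\Omega$. Insert them for $y$ in~\eqref{eq:FN}. The result is holomorphic in $q$ on a fixed disc around~$0$, and for some integer $M$ it is $O(|\alpha|^M)$ there, uniformly in $\alpha\in\Omega$. By assumption, it vanishes at $(\alpha,q)=(is,e^{-s})$ for large~$s$.

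Suppose that $N$ is minimal with $F_N[f]\not\equiv0$. Then $\psi:=\alpha^{-M}F_N[f]$ is holomorphic near~$\Omega$ and bounded on~$\Omega$. Taylor's formula in $q$ shows that $\psi(is)=O(e^{-s})$ as $s\to+\infty$.

The map $\alpha\mapsto\alpha-R^2/\alpha$ takes the interior of $\Omega$ conformally onto the right half plane, and it takes $is$ to $i(s+R^2/s)$. So $\psi$ becomes a nonzero bounded holomorphic function $\tilde\psi$ on that half plane, continuous up to the boundary, with $\tilde\psi(is)=O(e^{-s})$. But every such nonzero bounded function satisfies
$$\int_\R\frac{\log|\tilde\psi(is)|}{1+s^2}\,ds>-\infty$$
(see~\cite{Ko88}, Chapter~III). This is a contradiction.
\end{proof}

\begin{proposition}
\label{prop:J}
\begin{itemize}
\item[(i)] None of $J_+$, $J_-$, $J_++J_-$ satisfies an equation over~$\mathcal K$.
\item[(ii)] On no subinterval of $(0,\infty)$ does $J$ satisfy an equation with coefficients meromorphic on~$\C^*$.
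\end{itemize}
\end{proposition}

\begin{proof}
(i) Suppose that some $F\ne0$ annihilates $J_+$ or $J_-$. Choose $F$ of minimal total degree among all polynomials with this property. By~\eqref{eq:minus}, we can apply Lemma~\ref{lem:sep} with $G=L$ or $G=-L$. It shows that every $F_N$ annihilates the other one of the two functions. By minimality, $F_N=0$ for all $N\ge1$.

All coefficients $g_N=\pm i\sum_{m\mid N,\ m\text{ odd}}m^2$ are nonzero. We claim that the directional derivatives $\partial_{v_N}F$ vanish for all $N\ge1$. Assume this for all smaller indices. Then the corresponding summands can be deleted on the left side of~\eqref{eq:FN}, and we get $0=F_N=g_N\,\partial_{v_N}F$. This proves the claim.

The vectors $v_1,\dots,v_{r+1}$ form a basis of $\C^{r+1}$ by Vandermonde's determinant. Hence $F$ is a nonzero element of~$\mathcal K$ and annihilates nothing, which is a contradiction.

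If $J_++J_-$ satisfied an equation over~$\mathcal K$, then some $F\ne0$ would annihilate $\frac12(J_++J_-)=J_-+\frac12L(e^{i\alpha})$. Lemma~\ref{lem:sep} with $N=0$ would give $F[J_-]=0$, which we have just excluded.

(ii) Such an equation would hold in the whole upper half plane by analytic continuation. Its coefficients are meromorphic near $\alpha=-\pi$, and $J(-\alpha)$ is holomorphic there. Insert~\eqref{eq:plus} and substitute $\tau=-\pi/\alpha$. We find that $\Lambda$ satisfies an equation, for $\tau$ near~$1$ in the upper half plane, with coefficients meromorphic at $\tau=1$.

Since $\Lambda$ has period~$1$, the same is true at $\tau=0$. Using~\eqref{eq:plus} once more, we obtain an equation for $J_++J_-$ over~$\mathcal K$. Each of these substitutions acts on $(y_0,\dots,y_r)$ by an invertible affine map, so the polynomial stays nonzero. This contradicts~(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
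Write $g(\alpha):=\partial_\beta c(\alpha,\frac\pi2,\frac\pi2)$. By Theorem~\ref{thm:formula} and Proposition~\ref{prop:J}(ii), $g$ satisfies no equation with coefficients meromorphic on~$\C^*$. We derive such an equation from the failure of (i) or of~(ii).

(i) Suppose that $c$ is differentially algebraic over $\mathcal M$ on some open set. Then there is a nonzero $F\in\mathcal M[y_0,\dots,y_r]$ with
$$F(\partial_\beta c,\ \partial_\alpha\partial_\beta c,\ \dots,\ \partial_\alpha^r\partial_\beta c)=0.$$
On the Stein manifold $(\C^*)^3$, every meromorphic function is a quotient of holomorphic ones. So we may assume that the coefficients of $F$ are holomorphic. The relation holds on all of $\mathcal T$, because $\mathcal T$ is connected and $c$ is analytic by Proposition~\ref{prop:analytic}.

Divide $F$ by the highest power of $\gamma-\frac\pi2$ which divides all its coefficients, and set $\gamma=\frac\pi2$. Then do the same with~$\beta$. The result is an equation for $g$ with coefficients holomorphic on~$\C^*$, a contradiction.

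(ii) Number the facets so that the first three meet at a vertex and $(u_1^0,u_2^0,u_3^0)$ is positively oriented. Regard $c$ as an analytic function on the connected set $GL_3^+(\R)$ of positively oriented bases. Let $\mathcal A$ be the $\C$-algebra generated by those partial derivatives of $c$ in which each of the three vectors is differentiated at least once.

Every other vertex misses at least one of the first three facets. By Proposition~\ref{prop:a3}, the generators of $\mathcal A$ therefore coincide near $u^0$ with partial derivatives of~$a_3$. Suppose that $a_3$ is differentially algebraic near~$u^0$. Restriction of analytic functions to an open subset is injective, so $\mathcal A$ has finite transcendence degree.

Now consider the bases
$$u_j=(\cos\phi_j,\sin\phi_j,0)\quad(j=1,2),\qquad u_3=(\eps,0,1),$$
with $\alpha:=\pi-(\phi_2-\phi_1)\in(0,\pi)$. At $\eps=0$ we have $\partial_\eps\beta=\cos\phi_1$ and $\partial_\eps\gamma=\cos\phi_2$. Hence
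$$\partial_\eps c\big|_{\eps=0}=\Psi(\alpha)\cos\frac{\phi_1+\phi_2}2,\qquad\text{where }\Psi(\alpha):=2g(\alpha)\sin\frac\alpha2.$$
Along the curve $\eps=0$, $\phi_2=-\phi_1=\frac12(\pi-\alpha)$, this gives
$$\partial_{\phi_1}\partial_{\phi_2}\partial_\eps c=-\Psi''-\tfrac14\Psi.$$
By the chain rule, this function of $\alpha$ and all its derivatives lie in the algebra generated by $\sin\frac\alpha2$, $\cos\frac\alpha2$, and the restriction of $\mathcal A$ to the curve. That algebra has finite transcendence degree. Thus $\Psi''+\frac14\Psi$ satisfies an equation with constant coefficients, and then so does~$\Psi$. This gives an equation for $g$ with entire coefficients, a contradiction.

(iii) For fixed~$h$, the edge lengths of the tetrahedron $P(u,h)$ are algebraic functions of~$u$. So (iii) follows from (ii) and Remark~\ref{rem:DA}(iii).
\end{proof}

\begin{corollary}
\label{cor:higher}
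Let $3\le k\le n$, and let $a_k$ be the coefficient of $t^{(k-n)/2}$ in the Dirichlet heat trace of a convex polytope in~$\R^n$. On the family $T\times(0,1)^{n-3}$, where $T$ is a tetrahedron, $a_k$ is not a differentially algebraic function of the edge lengths of~$T$ on any nonempty open set.
\end{corollary}

\begin{proof}
The heat trace is multiplicative under products. For $(0,1)$ it equals $(4\pi t)^{-1/2}-\frac12$ up to exponentially small terms. Hence $a_k(T\times(0,1)^{n-3})$ is a linear combination of $a_0(T),\dots,a_3(T)$ with constant coefficients, in which $a_3(T)$ has the coefficient
$$\binom{n-3}{k-3}\left(-\frac12\right)^{k-3}(4\pi)^{(k-n)/2}\ne0.$$
The other three terms are elementary functions of the edge lengths by~\eqref{eq:first}. The claim follows from Theorem~\ref{thm:trans}(iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS88}
M. van den Berg, S. Srisatkunarajah, \emph{Heat equation for a region in $\R^2$ with a polygonal boundary},
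J. London Math. Soc. (2) \textbf{37} (1988), 119--127.

\bibitem{Ch83}
J. Cheeger, \emph{Spectral geometry of singular Riemannian spaces},
J. Differential Geom. \textbf{18} (1983), 575--657.

\bibitem{Do93}
J.S. Dowker, \emph{A zeta function approach to the relation between the numbers of symmetry planes and axes of a polytope},
1993, arXiv:hep-th/9309043.

\bibitem{DA95}
J.S. Dowker, J.S. Apps, \emph{Further functional determinants},
Class. Quantum Grav. \textbf{12} (1995), 1363--1383; arXiv:hep-th/9502015.

\bibitem{Ec81}
J. \'Ecalle, \emph{Les fonctions r\'esurgentes I--III},
Publ. Math. d'Orsay, 1981--1985.

\bibitem{Fe64}
B.V. Fedosov, \emph{Asymptotic formulae for eigenvalues of the Laplace operator for a polyhedron},
Dokl. Akad. Nauk SSSR \textbf{157} (1964), no. 3, 536--538.

\bibitem{Go96}
A. Goldman, \emph{Le spectre de certaines mosa\"{\i}ques poissoniennes du plan et l'enveloppe convexe du pont brownien},
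Probab. Theory Related Fields \textbf{105} (1996), 57--83.

\bibitem{GR07}
I.S. Gradshteyn, I.M. Ryzhik, \emph{Table of integrals, series, and products},
7th ed., Elsevier/Academic Press, Amsterdam, 2007.

\bibitem{HL14}
A.N. Hatzinikitas, N. Lymouris, \emph{The short-time limit of the Dirichlet partition function and the image method},
2014, arXiv:1410.1631.

\bibitem{Ka66}
M. Kac, \emph{Can one hear the shape of a drum?},
Amer. Math. Monthly \textbf{73} (1966), no. 4, part II, 1--23.

\bibitem{Ko88}
P. Koosis, \emph{The logarithmic integral I},
Cambridge University Press, Cambridge, 1988.

\bibitem{LS25}
S. Looi, D. Sher, \emph{The heat trace for domains with curved corners},
preprint, 2025, arXiv:2512.04422.

\bibitem{MS67}
H.P. McKean, I.M. Singer, \emph{Curvature and the eigenvalues of the Laplacian},
J. Differential Geom. \textbf{1} (1967), 43--69.

\bibitem{RS06}
L.C.G. Rogers, L. Shepp, \emph{The correlation of the maxima of correlated Brownian motions},
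J. Appl. Probab. \textbf{43} (2006), 880--883.

\bibitem{Sc25}
D. Schueth, \emph{Heat coefficients of surfaces with curved conical singularities},
arXiv preprint, November 2025.

\end{thebibliography}
\end{document}
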